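\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}\hypersetup{colorlinks=true,citecolor=black,linkcolor=black}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mdim}{mdim}\DeclareMathOperator{\memb}{memb}
\DeclareMathOperator{\Widim}{Widim}\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\emb}{emb}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cost}{cost}\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\begin{document}
\title[Dynamical dimension of product spaces]{Dynamical dimension of product spaces:\\An asymptotic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37B99; 54F45.}
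\keywords{Mean dimension; Dynamical dimension; Product space; Embedding.}

\begin{abstract}
Jin and Qiao proved that $\mdim(X^n,G)=n\cdot\mdim(X,G)$ for every action of an infinite amenable group. Embeddability into cubical shifts is governed by a larger invariant, Meyerovitch's dynamical dimension. The two invariants agree when the action has Rokhlin towers, but a free action need not have them. We show that the gap closes on high powers. For every free action of an infinite amenable group and every $\epsilon>0$, the dynamical dimension of $X^n$ at scale $\epsilon$, divided by $n$, converges to the mean dimension of $X$ at scale $\epsilon$. We also find the exact growth rate of the least dimension of a cubical shift into which $X^n$ can be equivariantly $\epsilon$-embedded. It is at most twice the mean dimension. Thus the bound conjectured by Lindenstrauss and Tsukamoto, which is false for a single copy, holds asymptotically for all free actions of all infinite amenable groups, with no marker hypothesis. Examples show that the limit in $n$ cannot be omitted, that it cannot be exchanged with the limit in $\epsilon$, and that a single fixed point destroys both formulas.
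\end{abstract}
\maketitle

\section{Main results}
This paper determines how dynamical dimension and shift embeddability behave on the powers of a free action. The results are stated in this section and the definitions are collected in Section 2. The main theorem is proved in Section 3, and the examples are constructed in Sections 4 and 5.

\medskip

The letter $G$ always denotes a countably infinite amenable group. A \textit{$G$-system} is a nonempty compact metrizable space with a continuous action of $G$. Products carry the diagonal action, and powers of a metric space carry the maximum metric. The \textit{cubical shift} of dimension $d$ is $([0,1]^d)^G$.

\medskip

Mean dimension is subadditive on products \cite{LW}, sometimes strictly so \cite{Tsu}. Jin and Qiao \cite{JQ} proved that it is exactly additive on powers:
\begin{equation}\label{jq}
\mdim(X^n,G)=n\cdot\mdim(X,G).
\end{equation}
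The main application of mean dimension is the embedding problem. Lindenstrauss and Tsukamoto \cite{LT} conjectured, in particular, that a free $\Z$-action of mean dimension less than $d/2$ embeds in the cubical shift of dimension $d$. This is true under the marker property \cite{GQT}, but Dranishnikov and Levin \cite{DL} found a free $\Z$-action of mean dimension zero which embeds in no cubical shift.

Meyerovitch \cite{Mey} then introduced the \textit{dynamical dimension} $\dim(X,G)$, which is at least $\mdim(X,G)$ and is infinite for that example. Shi \cite{Shi2} proved that a $\Z$-action embeds in the cubical shift of dimension $d$ whenever $\dim(X,\Z)<d/2$, and Gutman, Pessil and Wang \cite{GPW} proved a double variational principle for the new invariant. The two dimensions coincide for actions with the uniform Rokhlin property \cite[Theorem 9.2]{Mey}, and the sharp embedding theorems in terms of mean dimension also rest on such towers. For general amenable groups, it is recorded as open in \cite{GL} whether free minimal actions satisfy the tower hypotheses of these theorems. This leads to the following problem.
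\begin{itemize}
\item For a free action with no towers assumed, how do the dynamical dimension and the embedding dimension of $X^n$ grow with $n$? Is the growth still governed by mean dimension?
\end{itemize}

We answer this exactly at each fixed scale $\epsilon$. Below, $\dim_\epsilon$ and $\mdim_\epsilon$ are the quantities whose limits as $\epsilon\to0$ define the two dimensions. The number $\emb_\epsilon(X,G)$ is the least dimension of a cubical shift that receives an equivariant $\epsilon$-embedding of $X$. The number $\memb_\epsilon(X,G)$ is its non-equivariant counterpart: the number of real coordinates per group element needed to $\epsilon$-embed long pieces of orbits in a Euclidean space.

\begin{theorem}[Main theorem]\label{main}
Let a countably infinite amenable group $G$ act freely and continuously on a compact metric space $X$. Then for every $\epsilon>0$
\begin{align}
\lim_{n\to\infty}\frac{\dim_\epsilon(X^n,G)}{n}&=\mdim_\epsilon(X,G),\label{f1}\\
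\lim_{n\to\infty}\frac{\emb_\epsilon(X^n,G)}{n}&=\memb_\epsilon(X,G)\le2\cdot\mdim_\epsilon(X,G).\label{f2}
\end{align}
In particular,
$$\mdim(X,G)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac{\dim_\epsilon(X^n,G)}{n}.$$
\end{theorem}

So the mean dimension of a free action can be computed from the invariant measures on its powers, without F\o lner sets. Moreover, equivariance costs only $o(n)$ additional coordinates when $n$ copies are encoded together. This applies even to the example of Dranishnikov and Levin.

\medskip

The next two theorems show that no feature of the statement can be dropped. First, the limit in $n$ is needed: the formula \eqref{jq} fails for the dynamical dimension of free actions.

\begin{theorem}\label{bounded}
The group $G=\bigoplus_{k\ge1}\Z/2\Z$ has a free isometric action on a compact metric space $X$ with $1\le\dim(X^n,G)\le3$ for all $n\ge1$.
\end{theorem}

Second, the order of the two limits matters, and so does freeness.

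\begin{theorem}\label{sharp}
There are $\Z$-systems $Z$, $Y$, $X$ and $C$, all of mean dimension zero, with the following properties.
\begin{enumerate}[\rm(1)]
\item $Z$ is a free subsystem of the cubical shift of dimension $3$, while $\dim(Z\times Y,\Z)=+\infty$. Hence $Z\times Y$ embeds in no cubical shift.
\item $X$ is free and $n\le\dim(X^n,\Z)\le4n$ for all $n\ge1$.
\item $C$ has one fixed point and no other periodic point, and there is $\epsilon>0$ with $\dim_\epsilon(C^n,\Z)\ge n/2$ and $\emb_\epsilon(C^n,\Z)>n$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

Gutman and Tsukamoto \cite{GT} proved the sharp embedding theorem for extensions of free subshifts over a finite alphabet. By (1), no embedding theorem in terms of mean dimension holds for extensions of free subshifts over a cube.

\begin{remark}
Two problems are not settled here. Theorem \ref{main} says nothing about exact embeddings of a single copy, so the question in \cite{GL} remains open. Also, Theorem \ref{bounded} concerns one particular group, and we do not know whether $\dim(X^n,\Z)=n\cdot\dim(X,\Z)$ for every free $\Z$-action.
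\end{remark}

\begin{remark}
The lower bounds in Theorem \ref{main} use the map with which Jin and Qiao explain \eqref{jq} in the last remark of \cite{JQ}, and the inequality $\mdim\le\dim$ of \cite{Mey}. The upper bounds use grids with disjoint boundaries. This device goes back to Kolmogorov and Ostrand \cite{Ost} and is used for dynamical dimension in \cite{Mey}. Here it is applied to the towers themselves, so that different factors of $X^n$ receive different towers.

The use of prime periods and of the Borsuk--Ulam theorem in Section 5 follows Tsukamoto, Tsutaya and Yoshinaga \cite{TTY}. The systems $Y(k,\eta)$ there were suggested by the examples of Balitskiy and Berdnikov \cite{BB} on Urysohn width. Other free systems of mean dimension zero with obstructions to embedding appear in \cite{DL,OT}, and a system of finite dynamical dimension without the marker property is studied in \cite{Shi1}.
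\end{remark}

\section{A brief review of mean dimension and dynamical dimension}

\subsection{Amenable groups}
Write $[q]=\{1,\dots,q\}$. A nonempty finite set $F\subset G$ is \textbf{$(K,\delta)$-invariant} if $|KF\triangle F|<\delta|F|$. A statement holds for \textbf{sufficiently invariant} $F$ if it holds for all $(K,\delta)$-invariant $F$, for some finite $K\subset G$ and $\delta>0$. Since $G$ is infinite, sufficiently invariant sets are as large as we wish. We denote by $M(X)$ the set of invariant Borel probability measures of a $G$-system $X$.

\begin{lemma}\label{average}
Let $u:X\to\R$ be bounded and upper semicontinuous, with $\int u\,d\mu<a$ for all $\mu\in M(X)$. Then $\sum_{g\in F}u(gx)\le a|F|$ for all $x\in X$ and all sufficiently invariant $F$.
\end{lemma}
\begin{proof}
Otherwise there are empirical measures along a F\o lner sequence for which the integral of $u$ exceeds $a$. Any limit point $\mu$ is invariant and has $\int u\,d\mu\ge a$.
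\end{proof}

We use the following form of the Ornstein--Weiss Rokhlin lemma \cite[Section 3]{KS}.

\begin{lemma}\label{castle}
Let $\Omega$ be a free zero-dimensional $G$-system. Let $K\subset G$ be finite and $\delta,\eta>0$. There are $(K,\delta)$-invariant sets $S_1,\dots,S_r$ containing the identity $e$, and clopen sets $B_1,\dots,B_r\subset\Omega$, such that the sets $sB_l$ $(l\in[r]$, $s\in S_l)$ are pairwise disjoint and the complement $B_0$ of their union satisfies $\nu(B_0)<\eta$ for all $\nu\in M(\Omega)$.
\end{lemma}

We call this a \textbf{castle} with shapes $S_l$ and remainder $B_0$.

\subsection{Mean dimension}
Let $(X,\rho)$ be a compact metric space. A continuous map $H$ on $X$ is an \textbf{$\epsilon$-embedding} if $H(x)=H(x')$ implies $\rho(x,x')<\epsilon$. If the target is a metric space, then by compactness all sets of small enough diameter have preimages of diameter less than $\epsilon$.

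Let $\Widim_\epsilon(X,\rho)$ be the least dimension of a compact metrizable space that receives an $\epsilon$-embedding of $X$. Let $\Emb_\epsilon(X,\rho)$ be the least $N$ such that $\R^N$ receives one. For a finite open cover $\mathcal V$ put
$$\ord(\mathcal V,x)=|\{V\in\mathcal V:x\in V\}|-1.$$
It is standard that $\Widim_\epsilon(X,\rho)$ is the least value of $\max_x\ord(\mathcal V,x)$ over covers of mesh less than $\epsilon$. The Menger--N\"obeling theorem gives
$$\Widim_\epsilon\le\Emb_\epsilon\le2\Widim_\epsilon+1.$$

For a $G$-system $X$ put $\rho_F(x,x')=\max_{g\in F}\rho(gx,gx')$. Both $\Widim_\epsilon(X,\rho_F)$ and $\Emb_\epsilon(X,\rho_F)$ are monotone, subadditive and invariant under right translation as functions of $F$. By the Ornstein--Weiss lemma \cite{LW}, the limits
$$\mdim_\epsilon(X,G)=\lim_F\frac{\Widim_\epsilon(X,\rho_F)}{|F|},\qquad
\memb_\epsilon(X,G)=\lim_F\frac{\Emb_\epsilon(X,\rho_F)}{|F|}$$
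exist as $F$ becomes more and more invariant. They are finite, and $\mdim_\epsilon\le\memb_\epsilon\le2\mdim_\epsilon$. The \textbf{mean dimension} is $\mdim(X,G)=\lim_{\epsilon\to0}\mdim_\epsilon(X,G)$.

\subsection{Dynamical dimension}
Put
$$\dim_\epsilon(X,G)=\inf_{\mathcal V}\ \sup_{\mu\in M(X)}\int\ord(\mathcal V,x)\,d\mu(x),$$
where $\mathcal V$ runs over the finite open covers of mesh less than $\epsilon$. The \textbf{dynamical dimension} is $\dim(X,G)=\lim_{\epsilon\to0}\dim_\epsilon(X,G)$. It does not depend on the metric, it is monotone under equivariant embeddings, and it equals $d$ for the cubical shift of dimension $d$ \cite[Proposition 3.1 and Theorem 8.1]{Mey}.

We define $\emb_\epsilon(X,G)$ as the least $d$ for which there is a continuous $f:X\to\R^d$ such that $x\mapsto(f(gx))_{g\in G}$ is an $\epsilon$-embedding.

\subsection{Staircases}
The \textbf{cost} of a vector $v\in\R^N$ is the number of its coordinates that are not integers.

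\begin{lemma}\label{code}
If $H:X\to\R^N$ is an $\epsilon$-embedding, then $X$ has a finite open cover $\mathcal V$ of mesh less than $\epsilon$ with $\ord(\mathcal V,x)\le\cost(H(x))$ for all $x$.
\end{lemma}
\begin{proof}
Take a fine simplicial subdivision of the decomposition of $\R^N$ into unit cubes, and pull back the open stars of its vertices. A vector of cost $c$ lies in a $c$-dimensional face of a cube, hence in at most $c+1$ open stars.
\end{proof}

Let $J$ be a finite union of open intervals whose closures are disjoint and lie in the interior of a compact interval $I$. A \textbf{$\delta$-staircase} with \textbf{riser set} $J$ is a continuous function $\kappa:I\to\R$ which is constant and integer-valued on each component of $I\setminus J$, increases linearly by $1$ across each interval of $J$, and has fibres of length less than $\delta$. Thus $\kappa(t)\notin\Z$ exactly when $t\in J$. For any $\delta>0$ there are arbitrarily many $\delta$-staircases with pairwise disjoint riser sets.

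\begin{lemma}\label{spread}
Let $S$ be a finite set. There are $\epsilon$-embeddings $H_s:X\to\R^N$ $(s\in S)$ such that
$$\sum_{s\in S}\cost(H_s(x))\le\Widim_\epsilon(X,\rho)+1\quad\text{for all }x\in X.$$
\end{lemma}
\begin{proof}
A partition of unity subordinate to an optimal cover is an $\epsilon$-embedding $\Phi:X\to[0,1]^N$ with at most $\Widim_\epsilon(X,\rho)+1$ nonzero coordinates at each point. Let $\kappa_s$ be $\delta$-staircases on $[0,1]$ with disjoint riser sets, and apply $\kappa_s$ to every coordinate of $\Phi$ to get $H_s$. For small $\delta$ this is an $\epsilon$-embedding. A nonzero coordinate of $\Phi(x)$ contributes to the cost for at most one $s$, and a zero coordinate for none.
\end{proof}

\section{Proof of the main theorem}
Throughout this section $(X,\rho)$ is a free $G$-system and $\epsilon>0$ is fixed.

\subsection{Towers with a parameter}
The system $X$ may have no open castle with a small remainder. It does have a one-parameter family of Borel castles whose discontinuities can be located.

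\begin{lemma}[Key lemma]\label{key}
There are a free zero-dimensional $G$-system $\Omega$ and equivariant Borel maps $\pi_t:X\to\Omega$ $(0<t<1)$ with the following property. For every clopen partition $\mathcal P$ of $\Omega$ there are a continuous map $\phi:X\to[0,1]^q$ and a finite set $W\subset G$ such that the member of $\mathcal P$ containing $\pi_t(x)$ depends only on the set
\begin{equation}\label{pattern}
\{(h,c)\in W\times[q]:\phi_c(hx)>t\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $E_1\subset E_2\subset\cdots$ be finite sets with union $G\setminus\{e\}$. By freeness and compactness, for each $k$ there are continuous functions $\phi_{k,a}:X\to[0,1]$ $(a\in[q_k])$ with
$$\max_a\phi_{k,a}(x)=1,\qquad\phi_{k,a}(x)\phi_{k,a}(gx)=0\quad(x\in X,\ g\in E_k).$$
Let $\Omega$ consist of all $\omega=(\omega_k)_k\in\prod_k[q_k]^G$ with $\omega_k(gh)\ne\omega_k(h)$ for all $k$, $h\in G$ and $g\in E_k$. Let $G$ act by $(g\omega)_k(h)=\omega_k(hg)$. The action is free, since $g\omega=\omega$ implies $\omega_k(g)=\omega_k(e)$ for all $k$. Define
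$$\pi_t(x)_k(h)=\min\{a:\phi_{k,a}(hx)>t\}.$$
This is an equivariant Borel map into $\Omega$. A clopen partition depends only on the coordinates $\omega_k(h)$ with $k\le k_0$ and $h\in W$, for some $k_0$ and some finite $W$. Let $\phi$ list the functions $\phi_{k,a}$ with $k\le k_0$.
\end{proof}

Given a castle in $\Omega$, we apply the lemma to the partition $\mathcal P$ formed by $B_0$ and the sets $sB_l$. Let $I_1,\dots,I_n$ be any pairwise disjoint nonempty open subintervals of $(0,1)$, and choose $t_i\in I_i$. With $|\cdot|$ denoting Lebesgue measure, put
$$\theta_{i,P}(x)=\frac{|\{t\in I_i:\pi_t(x)\in P\}|}{|I_i|}\qquad(i\in[n],\ P\in\mathcal P).$$
Call $i$ \textbf{settled at} $x$ if none of the numbers $\phi_c(hx)$ $(h\in W$, $c\in[q])$ lies in $I_i$. These weights have the following properties.
\begin{enumerate}[(T1)]
\item $\theta_{i,P}(x)$ is a continuous function of $(\phi(hx))_{h\in W}$, and $\sum_P\theta_{i,P}=1$.
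\item If $i$ is settled at $x$, then $\theta_{i,P}(x)$ is $1$ for the member $P$ containing $\pi_{t_i}(x)$ and $0$ for the others. At each $x$, at most $q|W|$ indices are not settled.
\item If $t\in I_i$ differs from all $\phi_c(hx)$ $(h\in W$, $c\in[q])$ and $\pi_t(x)\in P$, then $\theta_{i,P}(x)>0$.
\end{enumerate}
Indeed, changing the numbers $\phi_c(hx)$ by at most $\tau$ changes the set \eqref{pattern} only for $t$ in a set of measure at most $q|W|\tau$, which gives (T1). The set \eqref{pattern} is constant on every interval of values of $t$ that avoids these numbers, which gives (T2) and (T3). The essential point is that the bound $q|W|$ in (T2) does not depend on $n$.

\subsection{The lower bounds}
\begin{lemma}\label{lower1}
Every $G$-system $Y$ satisfies $\mdim_\epsilon(Y,G)\le\dim_\epsilon(Y,G)$ and $\memb_\epsilon(Y,G)\le\emb_\epsilon(Y,G)$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ have mesh less than $\epsilon$, with $\int\ord(\mathcal V,y)\,d\mu<a$ for all $\mu\in M(Y)$. Let $\Phi$ be a partition of unity with closed supports inside the members of $\mathcal V$. Let $u(y)+1$ be the number of supports containing $y$. Then $u$ is upper semicontinuous and $u\le\ord(\mathcal V,\cdot)$. By Lemma \ref{average}, for sufficiently invariant $F$ the map $y\mapsto(\Phi(gy))_{g\in F}$ takes values in a finite union of products of simplices, each product of dimension at most $a|F|$. It is an $\epsilon$-embedding for $\rho_F$. This proves the first inequality.

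Let $f:Y\to\R^d$ realize $\emb_\epsilon(Y,G)$. By compactness there is a finite set $E\subset G$ such that $y\mapsto(f(gy))_{g\in E}$ is already an $\epsilon$-embedding. Then $\Emb_\epsilon(Y,\rho_F)\le d|EF|$ for every $F$, which proves the second.
\end{proof}

The next lemma is the nontrivial half of \eqref{jq}, at a fixed scale.

\begin{lemma}\label{lower2}
$n\cdot\mdim_\epsilon(X,G)\le\mdim_\epsilon(X^n,G)$ and $n\cdot\memb_\epsilon(X,G)\le\memb_\epsilon(X^n,G)$.
\end{lemma}
\begin{proof}
Let $w$ stand for $\Widim_\epsilon$ or $\Emb_\epsilon$, and let $m$ be the corresponding mean value for $X^n$. Write $\rho^{(n)}$ for the metric of $X^n$. Given $\eta>0$, take a castle in $\Omega$ with remainder of measure less than $\eta$, whose shapes satisfy $w(X^n,\rho^{(n)}_{S_l})\le(m+\eta)|S_l|$.

Fix $\omega\in\Omega$. The tiles $S_lc$ with $c\omega\in B_l$ partition $\{g\in G:g\omega\notin B_0\}$. By Lemma \ref{average}, if $F$ is sufficiently invariant then the tiles contained in $F$ cover all but $2\eta|F|$ of its elements. Arrange them in batches $S_lc_1,\dots,S_lc_n$ of $n$ tiles of the same shape, leaving out fewer than $n$ tiles for each $l$. If $U$ is the union of a batch, then
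$$x\mapsto(c_1x,\dots,c_nx)$$
is an isometry from $(X,\rho_U)$ into $(X^n,\rho^{(n)}_{S_l})$. Hence $w(X,\rho_U)\le(m+\eta)|U|/n$. By subadditivity,
$$w(X,\rho_F)\le\frac{m+\eta}{n}|F|+w(X,\rho)\Big(2\eta|F|+n\sum_l|S_l|\Big).$$
Divide by $|F|$, pass to the limit in $F$, and let $\eta\to0$.
\end{proof}

Lemmas \ref{lower1} and \ref{lower2} show that each term of the sequences in \eqref{f1} and \eqref{f2} is at least the asserted limit.

\subsection{The upper bound for dynamical dimension}
Put $m=\mdim_\epsilon(X,G)$ and $w_0=\Widim_\epsilon(X,\rho)$, and fix $\eta>0$. Take a castle in $\Omega$ with remainder of measure less than $\eta$ and with
$$\Widim_\epsilon(X,\rho_{S_l})+1\le(m+\eta)|S_l|\qquad(l\in[r]).$$
Lemma \ref{spread} gives an $\epsilon$-embedding $h_{B_0}$ of $(X,\rho)$ of cost at most $w_0+1$. For each $l$, it also gives $\epsilon$-embeddings $H_{l,s}$ $(s\in S_l)$ of $(X,\rho_{S_l})$ with
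$$\sum_{s\in S_l}\cost(H_{l,s}(x))\le(m+\eta)|S_l|.$$
Put $h_{sB_l}(x)=H_{l,s}(s^{-1}x)$. Then every $h_P$ $(P\in\mathcal P)$ is an $\epsilon$-embedding of $(X,\rho)$. After adding zero coordinates, they all take values in one space $\R^N$.

For $(\omega,x)\in\Omega\times X$ let $u(\omega,x)=\cost(h_P(x))$, where $\omega\in P$. For every $\nu\in M(\Omega\times X)$, invariance gives
\begin{equation}\label{integral}
\begin{aligned}
\int u\,d\nu&\le(w_0+1)\eta+\sum_l\int_{B_l\times X}\sum_{s\in S_l}\cost(H_{l,s}(x))\,d\nu\\
&\le m+(w_0+2)\eta,
\end{aligned}
\end{equation}
because $\sum_l|S_l|\,\nu(B_l\times X)\le1$.

None of these choices depends on $n$. For $x=(x_1,\dots,x_n)\in X^n$ define
$$H(x)=\big(\theta_{i,P}(x_1),\ \theta_{i,P}(x_1)\,h_P(x_i)\big)_{i\in[n],\,P\in\mathcal P}.$$
This map is continuous. If $H(x)=H(x')$, then for each $i$ there is $P$ with $\theta_{i,P}(x_1)=\theta_{i,P}(x'_1)>0$, and so $h_P(x_i)=h_P(x'_i)$. Hence $H$ is an $\epsilon$-embedding of $X^n$. By (T2),
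$$\cost(H(x))\le\sum_{i=1}^nu(\pi_{t_i}(x_1),x_i)+q|W||\mathcal P|(N+1).$$
Each map $x\mapsto(\pi_{t_i}(x_1),x_i)$ is Borel and equivariant, so it carries invariant measures to invariant measures. Lemma \ref{code} and \eqref{integral} now yield
$$\dim_\epsilon(X^n,G)\le\big(m+(w_0+2)\eta\big)n+q|W||\mathcal P|(N+1).$$
Since $\eta$ is arbitrary, \eqref{f1} follows.

\subsection{The upper bound for embeddings}
Now we need a bound at every point, rather than on average. It is obtained by delaying different factors by different group elements.

Put $m=\memb_\epsilon(X,G)$ and $N_0=\Emb_\epsilon(X,\rho)$, and fix $\eta>0$. Take a castle with remainder of measure less than $\eta$ and with
$$N_l:=\Emb_\epsilon(X,\rho_{S_l})\le(m+\eta)|S_l|\qquad(l\in[r]).$$
Let $e_0:X\to\R^{N_0}$ be an $\epsilon$-embedding for $\rho$, and let $e_l:X\to\R^{N_l}$ be an $\epsilon$-embedding for $\rho_{S_l}$. The continuous function $\ell=\sum_{l=0}^rN_l1_{B_l}$ on $\Omega$ has integral less than $a=m+(N_0+2)\eta$ for every invariant measure. By Lemma \ref{average}, there is a finite set $F\subset G$ with
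\begin{equation}\label{load}
\sum_{g\in F}\ell(g\omega)\le a|F|\qquad(\omega\in\Omega).
\end{equation}

Given $n$, let $n'=\lceil n/|F|\rceil$ and use the weights $\theta_{i,P}$ for $n'$ disjoint intervals. Assign distinct pairs $(i_j,g_j)\in[n']\times F$ to the indices $j\in[n]$, and define
$$H(x)=\big(\theta_{i_j,B_l}(g_jx_1)\,e_l(g_jx_j)\big)_{j\in[n],\,0\le l\le r}.$$
Call a coordinate in the block $(j,l)$ \textit{active at} $x$ if $\theta_{i_j,B_l}(g_jx_1)>0$. By (T1), the set of active coordinates is determined by the values of $\phi$ on the orbit of $x_1$.

Suppose that $i$ is settled at $gx_1$ for all $g\in F$. By (T2) and \eqref{load} with $\omega=\pi_{t_i}(x_1)$, the blocks with $i_j=i$ contain at most $a|F|$ active coordinates. There are at most $q|W||F|$ other indices $i$. So the number of active coordinates never exceeds
$$d=\lceil a|F|n'\rceil+q|W||F|^2\sum_{l=0}^rN_l.$$
Let $A$ be a linear map into $\R^d$ which is injective on every coordinate subspace of dimension at most $d$; a Vandermonde matrix will do. Put
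$$f(x)=(\phi(x_1),AH(x))\in\R^{q+d}.$$

Assume that $f(hx)=f(hx')$ for all $h\in G$. Then $\phi$ takes the same values along the orbits of $x_1$ and $x'_1$. So $hx$ and $hx'$ have the same weights and the same active coordinates, and therefore $H(hx)=H(hx')$ for all $h$. It follows that for all $j$, $l$ and $h$,
\begin{equation}\label{decode}
\theta_{i_j,B_l}(hx_1)>0\quad\Longrightarrow\quad e_l(hx_j)=e_l(hx'_j).
\end{equation}
Fix $j$ and choose $t\in I_{i_j}$ different from the countably many numbers $\phi_c(hx_1)$. If $\pi_t(x_1)\in B_0$, then (T3) and \eqref{decode} give $e_0(x_j)=e_0(x'_j)$. If $\pi_t(x_1)\in sB_l$ with $s\in S_l$, then $\pi_t(s^{-1}x_1)\in B_l$, and they give $e_l(s^{-1}x_j)=e_l(s^{-1}x'_j)$. In both cases $\rho(x_j,x'_j)<\epsilon$.

Thus $\emb_\epsilon(X^n,G)\le q+d=an+O(1)$. Since $\eta$ is arbitrary, \eqref{f2} follows. This completes the proof of Theorem \ref{main}.\qed

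\begin{remark}
It may help to see where the difficulty for a single copy lies. For one threshold $t$, the castle pulled back by $\pi_t$ can be discontinuous along an entire orbit, and then it is useless there. Property (T2) says that at each point this affects only boundedly many of the intervals $I_i$. With $n$ factors we can use $n$ intervals, and the loss is a constant. That constant depends on $\epsilon$, and Theorem \ref{sharp}(2) shows that this dependence is unavoidable.
\end{remark}

\section{Proof of Theorem \ref{bounded}}
We begin with a general position lemma, which is used again in Section 5.

\begin{lemma}\label{position}
Let $\mathcal V$ be a finite open cover of a compact metrizable space $X$, and let $d\ge1$. There is a continuous $v:X\to\R^d$ with the following property. If no member of $\mathcal V$ contains both $x$ and $x'$, and $v(x)=v(x')$, then $\ord(\mathcal V,x)+\ord(\mathcal V,x')\ge d$.
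\end{lemma}
\begin{proof}
Put $v=\sum_V\Phi_Vv_V$, where $\Phi$ is a partition of unity subordinate to $\mathcal V$ and any $d+1$ of the points $v_V\in\R^d$ are affinely independent. Two disjoint sets of these points can have intersecting convex hulls only if together they contain at least $d+2$ points.
\end{proof}

Let $g_k$ generate the $k$th summand of $G=\bigoplus_{k\ge1}\Z/2\Z$, and let $G_k$ be the sum of the first $k$ summands. Let $V_k$ be the space of functions $u:G_k\to\R$ with $u(g_kh)=-u(h)$. It has dimension $2^{k-1}$, and $G$ acts on it through the projection $G\to G_k$. Writing $S(\cdot)$ for the unit sphere, put
$$X=\prod_{k\ge1}S(V_k^3),\qquad X_k=\prod_{i\le k}S(V_i^3).$$
The action on $X$ preserves a product metric. It is free: if $k$ is the first nonzero coordinate of $g\in G$, then $g$ acts antipodally on $S(V_k^3)$. For the same reason $G_k$ acts freely on $X_k$.

\subsection{The upper bound}
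Fix $n$ and $\epsilon$. For $j$ large and every $k\ge j$, the projection of $X^n$ onto $L=X_k\times X_j^{n-1}$ is an $\epsilon$-embedding. The group $G$ acts on the closed manifold $L$ through a free action of $G_k$, and $\dim L\le3\cdot2^k+3n\cdot2^j$.

Lift a partition of unity subordinate to a fine cover of $L/G_k$, of order at most $\dim L$, by evenly covered sets. We obtain continuous functions $\Phi_a:L\to[0,1]$ such that the map $x\mapsto(\Phi_a(hx))_{a,\,h\in G_k}$ has at most $\dim L+1$ nonzero coordinates at each point. If the cover is fine enough, this map induces an $\epsilon$-embedding of $X^n$. Choose fine staircases $\kappa_h$ $(h\in G_k)$ with disjoint riser sets. Then
$$H(x)=\big(\kappa_h(\Phi_a(hx))\big)_{a,\,h\in G_k}$$
also induces an $\epsilon$-embedding of $X^n$.

In the sum $\sum_{g\in G_k}\cost(H(gx))$, each number $\Phi_a(g'x)$ with $g'\in G_k$ is tested exactly once against each riser set. So the sum is at most $\dim L+1$. By Lemma \ref{code},
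$$\dim_\epsilon(X^n,G)\le3+(3n\cdot2^j+1)\,2^{-k}.$$
Letting $k\to\infty$ gives $\dim(X^n,G)\le3$.

\subsection{The lower bound}
We claim that every continuous $v:X_k\to\R^2$ is constant on some orbit. The functions of mean zero on $G_k$ form the representation $V_1\oplus\dots\oplus V_k$. Thus $v$ defines a section of the bundle over $X_k/G_k$ associated with $(V_1\oplus\dots\oplus V_k)^2$, and we need a zero of this section. It suffices to show that the top Stiefel--Whitney class of the bundle is nonzero.

Let $E$ be the bundle over $X_{k-1}/G_{k-1}$ associated with the regular representation of $G_{k-1}$. Then $X_k/G_k$ is the projective bundle of $E^3$, and the bundle associated with $V_k$ is $E\otimes\lambda$, where $\lambda$ is the tautological line bundle. The top class of $(E\otimes\lambda)^2$ is a monic polynomial in $w_1(\lambda)$ of degree $2\cdot2^{k-1}$, with coefficients from the base. The mod $2$ cohomology of $X_k/G_k$ is free over that of the base on the powers $w_1(\lambda)^i$ with $i<3\cdot2^{k-1}$. Hence multiplication by this top class kills no nonzero class from the base. The claim follows by induction on $k$.

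Every continuous $v:X\to\R^2$ is a uniform limit of functions of finitely many coordinates. By compactness it too is constant on some orbit, and hence on the support of some $\mu\in M(X)$. Now let $\mathcal V$ have mesh less than $\min_x\rho(x,g_1x)$, and take $v$ from Lemma \ref{position} with $d=2$. On the support of $\mu$ we have $\ord(\mathcal V,x)+\ord(\mathcal V,g_1x)\ge2$. So $\dim(X,G)\ge1$. The diagonal embedding gives $\dim(X^n,G)\ge1$ for all $n$.\qed

\section{Proof of Theorem \ref{sharp}}
Let $I=[-1,1]$. On $(I^k)^\Z$ we use the shift $\sigma$ and the metric $\rho(y,y')=\sup_t2^{-|t|}\|y_t-y'_t\|_\infty$.

\subsection{Systems of mean dimension zero}
Let $k\ge1$ and $0<\eta<1$. For $j\ge1$ put $w_j=\lceil2^jk/\eta\rceil$ and $L_j=jw_j$. Choose $(1/j)$-staircases $\kappa_{j,i}$ $(0\le i<L_j)$ on $I$ with pairwise disjoint riser sets $J_{j,i}$. For $y\in(I^k)^\Z$ define
$$K_j(y)=\big(\kappa_{j,i}(y_{i,c})\big)_{0\le i<L_j,\,c\in[k]},\qquad
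b_j(y)=\sum_A\prod_{(i,c)\in A}\dist(y_{i,c},I\setminus J_{j,i}),$$
where $A$ runs over the sets of $w_j+1$ index pairs. The function $b_j$ is continuous and nonnegative. It vanishes exactly when $\cost(K_j(y))\le w_j$. Put
$$Y(k,\eta)=\{y\in(I^k)^\Z:b_j(\sigma^ty)=0\text{ for all }j\ge1,\ t\in\Z\}.$$

\begin{lemma}\label{sparse}
The system $Y(k,\eta)$ contains the constant sequences and has mean dimension zero. If $y\in(I^k)^\Z$ has period $p$, then there are at most $\eta p$ residues $t\in\Z/p\Z$ such that $b_j(\sigma^ty)>0$ for some $j$.
\end{lemma}
\begin{proof}
For fixed $j$, each number $y_{s,c}$ lies in at most one of the sets $J_{j,i}$. So a sequence of period $p$ satisfies
$$\sum_{t\in\Z/p\Z}\cost(K_j(\sigma^ty))\le kp.$$
Hence $b_j(\sigma^ty)>0$ for at most $kp/(w_j+1)\le2^{-j}\eta p$ residues. Summing over $j$ proves the last assertion, and the case $p=1$ proves the first.

The map $K_j$ sends $Y(k,\eta)$ into the $w_j$-skeleton of the unit cube decomposition, and it determines $y_0,\dots,y_{L_j-1}$ to within $1/j$. If $2^{1-u}<\epsilon$ and $j$ is large, it is therefore an $\epsilon$-embedding for $\rho_{[u,L_j-u)}$. Since $w_j/L_j\to0$, the mean dimension is zero.
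\end{proof}

For $N\ge1$ let $O_N\subset\R/\Z$ be the union of the $N$ open arcs of length $2^{-N}/(100N)$ centred at the multiples of $1/N$. Let $\psi_N\in\ell^1(\Z)$ be the real sequence whose Fourier transform is an even piecewise linear function, positive on $O_N$ and zero elsewhere. With $|\cdot|$ the Euclidean norm, put
$$Z=\{z\in Y(3,\tfrac1{10}):|z_t|=1\text{ for all }t,\ \ \psi_N*z=0\text{ for all }N\}.$$
This set is closed and invariant. It has no periodic point, because a sequence of period $N$ with $\psi_N*z=0$ is zero. We shall see that it is nonempty. It has mean dimension zero by Lemma \ref{sparse}.

Let $C=\{rz:0\le r\le1,\ z\in Z\}$ be the cone over $Z$. Its only periodic point is $0$. The continuous map $rz\mapsto(r,rK_j(z))$ takes values in a polyhedron of dimension at most $w_j+1$. So the argument of Lemma \ref{sparse} gives $\mdim(C,\Z)=0$. Finally put
$$D_n=\{(r_1z_1,\dots,r_nz_n)\in C^n:z_i\in Z,\ \max_ir_i=1\}.$$
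This is a closed invariant subset of $C^n$, and $D_1=Z$.

\subsection{A Borsuk--Ulam argument}
\begin{lemma}\label{bu}
Let $p$ be an odd prime and $\Gamma=\Z/p\Z$. Let $V$ and $V'$ be orthogonal representations of $\Gamma$ without nonzero fixed vectors, with $\dim V'<\dim V$. Let $E$ be a finite $\Gamma$-set. Suppose that
$$(\alpha,\beta):S(V)\times I^E\to\R^E\times V'$$
is continuous and equivariant, with $\|\alpha(u,y)-y\|_\infty<1$ everywhere. Then $(\alpha,\beta)$ has a zero.
\end{lemma}
\begin{proof}
We use cohomology with coefficients in $\Z/p\Z$. The space $T=(S(V)\times I^E)/\Gamma$ is a disc bundle over the lens space $S(V)/\Gamma$, and it is orientable since $p$ is odd. Let $\tau\in H^{|E|}(T,\partial T)$ be its Thom class. On $\partial T$, the straight homotopy from $\alpha(u,y)$ to $y$ never vanishes. So $\tau$ is the relative Euler class of the section $\alpha$, and it comes from $H^*(T,\{\alpha\ne0\})$. The Euler class $\chi$ of the bundle associated with $V'$ comes from $H^*(T,\{\beta\ne0\})$.

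If there is no common zero, then these two open sets cover $T$, and $\tau\smile\chi=0$. By the Thom isomorphism, $\chi=0$ on the lens space. But $\chi$ is a nonzero multiple of the $(\dim V'/2)$th power of the generator of degree two, and this power is nonzero because $\dim V'<\dim V$.
\end{proof}

\begin{lemma}\label{orbit}
Let $Q=\prod_aY(k_a,\eta_a)\subset(I^k)^\Z$ be a finite product, possibly with no factors, where $k=\sum_ak_a$ and $\sum_a\eta_a\le1/10$. Then $D_n$ is nonempty. Moreover, let $f:D_n\times Q\to\R^k$ and $v:D_n\times Q\to\R^n$ be continuous, with $\|f(x,y)-y_0\|_\infty<1$ everywhere. Then there is an orbit on which $f$ vanishes and $v$ is constant.
\end{lemma}
\begin{proof}
By the Tietze theorem, extend $f$ and $v$ to $((I^3)^\Z)^n\times(I^k)^\Z$, keeping the inequality for $f$. Nonemptiness will follow from the same argument applied to $f=y_0$ and $v=0$.

Fix $M\ge1$ and let $p$ be a large odd prime. Let $V_0$ be the space of sequences $u:\Z\to\R^3$ of period $p$ with $\psi_N*u=0$ for all $N\le M$. The set $O_1\cup\dots\cup O_M$ contains $0$, and it contains at most $p/100+M(M+1)/2\le p/50$ of the frequencies $\nu/p$. So $V=V_0^n$ has no nonzero shift-invariant vector, and $\dim V\ge2.94\,np$.

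For $u=(u_1,\dots,u_n)\in V$ let $r_i\ge0$ be defined by $r_i^2=p^{-1}\sum_{t\in\Z/p\Z}|u_{i,t}|^2$. We identify $S(V)$ equivariantly with $\{u:\max_ir_i=1\}$. A bar will denote coordinatewise truncation to $I$. Let $y$ range over the cube of sequences of period $p$ in $(I^k)^\Z$, and put
$$\alpha(u,y)=\big(f(\sigma^t(\bar u,y))\big)_{t\in\Z/p\Z}.$$
Let $\beta(u,y)$ consist of the following data, all formed from functions of $t\in\Z/p\Z$.
\begin{enumerate}[(a)]
\item The $n$ functions $|u_{i,t}|^2-r_i^2$, which have mean zero.
\item The $\R^n$-valued function $v(\sigma^t(\bar u,y))$ minus its mean.
\item For each $i$, the Fourier coefficients at $1,\dots,\lfloor p/10\rfloor$ of the function
$$r_i\sum_{j\le M}b_j\big(\sigma^t\,\overline{u_i/r_i}\big),$$
where $b_j$ belongs to $Y(3,\frac1{10})$. This function is taken to be zero when $r_i=0$.
\item The same Fourier coefficients of the function $\sum_a\sum_{j\le M}b^{(a)}_j(\sigma^ty^{(a)})$, where $b^{(a)}_j$ and $y^{(a)}$ belong to the $a$th factor of $Q$.
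\end{enumerate}
The map $\beta$ is continuous and equivariant. Its target has no nonzero fixed vector and has real dimension at most
$$2n(p-1)+2(n+1)p/10\le2.4\,np<\dim V.$$
By Lemma \ref{bu}, $\alpha$ and $\beta$ have a common zero $(u,y)$.

By Lemma \ref{sparse}, each function in (c) and (d) is supported on at most $\lfloor p/10\rfloor$ residues. By the Vandermonde determinant, such a function is zero if $\lfloor p/10\rfloor$ consecutive Fourier coefficients vanish. From (a) we get $|u_{i,t}|=r_i\le1$, so the truncations change nothing. Consequently $y$, and every $u_i/r_i$ with $r_i>0$, satisfy the defining conditions of $Q$ and of $Z$ for all indices $j,N\le M$. On the orbit of $(u,y)$ the map $f$ vanishes and $v$ is constant.

Now let $M\to\infty$ along a subsequence on which $y$, the $u_i$ and the $r_i$ converge. All the conditions are closed. If $r_i$ has a positive limit, then $u_i/r_i$ converges to a point of $Z$, and otherwise $u_i$ converges to $0$. So the limit lies in $D_n\times Q$ and has the required orbit.
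\end{proof}

\begin{lemma}\label{large}
For $Q$ as in Lemma \ref{orbit}, we have $\dim(Z\times Q,\Z)\ge k$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be a cover of $Z\times Q$ so fine that $y_0$ varies by less than $1/2$ on each member. For $V\in\mathcal V$ choose $f_V\in\R^k$ within $1/2$ of a value of $y_0$ on $V$, in such a way that any $k$ of the vectors $f_V$ are linearly independent. Put $f=\sum_V\Phi_Vf_V$ for a subordinate partition of unity $\Phi$. Then $\|f-y_0\|_\infty<1$, and $\ord(\mathcal V,\cdot)\ge k$ wherever $f$ vanishes. By Lemma \ref{orbit} with $n=1$ and $v=0$, the map $f$ vanishes on an orbit closure. Any invariant measure on that closure gives $\int\ord(\mathcal V,\cdot)\ge k$.
\end{proof}

\subsection{The three examples}
For (1), put $Y=\prod_{k\ge1}Y(k,\frac1{10})$. It has mean dimension zero by the product inequality \cite{LW}. Each factor has a fixed point, so $Z\times Y$ contains a copy of $Z\times Y(k,\frac1{10})$ for every $k$. By Lemma \ref{large}, $\dim(Z\times Y,\Z)=+\infty$. Cubical shifts have finite dynamical dimension, so $Z\times Y$ embeds in none of them.

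\medskip

For (2), let $Y_m$ be the copy of $Y(1,\frac1{10m})$ obtained by mapping its alphabet affinely onto $[4^{-m},2\cdot4^{-m}]$. Let
$$Y'=\{0\}\cup\bigcup_{m\ge1}Y_m\subset I^\Z,\qquad X=Z\times Y'.$$
For every $\epsilon>0$, the compact system $Y'$ is a disjoint union of finitely many clopen sets $Y_m$ and one clopen invariant set of diameter less than $\epsilon$. Hence $Y'$ and $X$ have mean dimension zero. The system $X$ is free because $Z$ is. The power $X^n$ lies in $(I^{4n})^\Z$, and it contains a copy of $Z\times Y_n^n$, with $Z$ embedded diagonally. Lemma \ref{large} gives $n\le\dim(X^n,\Z)\le4n$.

\medskip

For (3), let $\epsilon=\min_{z\in Z}\rho(z,\sigma z)$, which is positive. For every $x\in D_n$, the distance from $x$ to $\sigma x$ is at least $\epsilon$. By Lemma \ref{orbit} with $k=0$, every continuous $v:C^n\to\R^n$ is constant on an orbit closure in $D_n$. The orbit map of $v$ therefore identifies some $x\in D_n$ with $\sigma x$, and so $\emb_\epsilon(C^n,\Z)>n$.

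Now let $\mathcal V$ be a cover of $C^n$ of mesh less than $\epsilon$, and take $v$ from Lemma \ref{position} with $d=n$. On that orbit closure we have $\ord(\mathcal V,x)+\ord(\mathcal V,\sigma x)\ge n$. Integrating against an invariant measure on it, we obtain $\dim_\epsilon(C^n,\Z)\ge n/2$.\qed

\end{document}
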